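\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Confidence Ellipsoids by Convex Relaxation\\ and Threshold Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ arbitrary points in $\R^d$, we look for an ellipsoid of small volume that contains most of them. Suppose that some ellipsoid of condition number $\beta$ misses at most an $\alpha$ fraction of the points. Gao, Shan, Srinivas and Vijayaraghavan showed how to find, in polynomial time and for any $\gamma\in(0,1)$, an ellipsoid that misses an $O(\alpha/\gamma)$ fraction and is larger in volume by a factor of at most $(4\beta)^{2\gamma(d+1)}$. They analyze a randomized deletion process using semidefinite duality, a Brascamp--Lieb inequality and martingale concentration.

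We give a short proof that uses none of these tools. We attach a fractional outlier indicator to each point, and shrink the point by a factor exponential in its indicator. By H\"older's inequality, the log-volume of the smallest ellipsoid around the shrunken points is convex in the indicators. We minimize this function and discard the points whose indicator exceeds $\gamma$. The resulting algorithm is deterministic, misses at most a $3\alpha/\gamma$ fraction of the points, and loses a factor of at most $(3\beta)^{2\gamma(d+1)}$ in volume.
\end{abstract}

\section{Introduction}

A confidence set for a distribution on $\R^d$ is a region that carries at least $1-\alpha$ of its mass, and it is more informative the smaller its volume. Ellipsoids are a common choice because they can follow the correlations between coordinates. Since they have VC dimension $O(d^2)$, uniform convergence reduces the search for a small confidence ellipsoid to a problem about a finite multiset $A\subset\R^d$ of $n$ points:
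\[
\text{minimize }\vol(E)\quad\text{over ellipsoids $E$ with}\quad |E\cap A|\ge(1-\alpha)n.
\]
The minimizer is Rousseeuw's minimum volume ellipsoid estimator~\cite{Rou85}.

For $\alpha=0$ this is the minimum volume enclosing ellipsoid (MVEE) problem, which is a convex program. Once outliers are allowed, it is NP-hard even to decide whether the optimum is zero (see~\cite[Appendix~A]{GSSV}). Gao, Shan, Srinivas and Vijayaraghavan~\cite{GSSV} therefore compete against \emph{$\beta$-conditioned} ellipsoids, whose longest axis is at most $\beta$ times their shortest. Their main theorem trades a factor $O(1/\gamma)$ in miscoverage against a factor $O(\beta)^{O(\gamma d)}$ in volume.

Their algorithm repeatedly solves the dual of the MVEE program and deletes points at random according to the dual weights. As they point out, a main difficulty in the analysis is that the program being solved is not a relaxation of the problem of covering the inliers. This suggests the following question.

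\begin{tcolorbox}
\textbf{Question.} Does the confidence ellipsoid problem have a convex relaxation from which the tradeoff between coverage and volume can be read off directly?
\end{tcolorbox}

\subsection{Our Results}

We give such a relaxation and use it to reprove the main theorem of~\cite{GSSV}. Inputs are rational, and polynomial time refers to their bit length. As in~\cite{GSSV}, the output may be a flat ellipsoid, of volume zero.

\begin{theorem}[Competing with $\beta$-conditioned ellipsoids]\label{thm:main}
There is a deterministic polynomial time algorithm that takes a multiset $A$ of $n$ points in $\R^d$ and parameters $\alpha,\gamma\in(0,1)$, $\beta\ge1$, and returns an ellipsoid $\wh E$ with the following property. For every $\beta$-conditioned ellipsoid $E^\star$ with $|E^\star\cap A|\ge(1-\alpha)n$,
\[
\vol(\wh E)\le(3\beta)^{2\gamma(d+1)}\,\vol(E^\star)
\qquad\text{and}\qquad
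|\wh E\cap A|\ge\Big(1-\frac{3\alpha}{\gamma}\Big)n.
\]
The algorithm solves $\poly(n)$ instances of MVEE.
\end{theorem}

Taking $d$-th roots gives Theorem~1.1 of~\cite{GSSV}, with $3\beta$ in place of $4\beta$ and with their universal constant $c$ equal to $3$. The whole proof is in Section~\ref{sec:algorithm}. It quotes two textbook results, both only for the running time: MVEE is solvable in polynomial time, and a convex function can be minimized if it can be evaluated. We make no claim to be faster than~\cite{GSSV}.

The algorithm of~\cite{GSSV} has the further feature that it need not be told $\beta$. Appendix~\ref{app:details} recovers this too, with $9$ in place of $3$ in the coverage bound.

\subsection{Technical Overview}

For an origin-centered ellipsoid $K$, let $\norm{\cdot}_K$ be the norm whose unit ball is $K$. Suppose for now that $E^\star$ is origin-centered and that all points satisfy $\norm{a_i}_{E^\star}\le\rho$, where $\rho=O(\beta)$.

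\paragraph{The relaxation.}
Give point $a_i$ a variable $x_i\in[0,1]$, and solve
\[
\text{minimize }\vol(K)\quad\text{subject to}\quad \norm{a_i}_K\le\rho^{x_i}\ \text{ for all } i,\qquad \sum_i x_i\le\alpha n.
\]
The ellipsoid $E^\star$ is feasible together with the indicator vector of its outliers. So the optimum is at most $\vol(E^\star)$.

\paragraph{Rounding.}
By Markov's inequality, at most $\alpha n/\gamma$ of the $x_i$ exceed $\gamma$. All other points lie in $\rho^\gamma K$, whose volume is at most $\rho^{\gamma d}\vol(E^\star)$. This is the desired tradeoff. It matters that $x_i$ is in the exponent: with the linear constraint $\norm{a_i}_K\le1+\rho x_i$, the same rounding would lose $(1+\gamma\rho)^d$.

\paragraph{Convexity.}
The constraints are not jointly convex in $x$ and the matrix defining $K$. However, after we minimize over $K$, the log-volume is a convex function of $x$ alone. The reason is that two origin-centered ellipsoids have a geometric mean. Evaluating this function is an ordinary MVEE problem.

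\subsection{Related Work}

\paragraph{Comparison with the original proof.}
The proof in~\cite{GSSV} is the only earlier one that we know of. We keep two of its ideas: first confine the data to the scale of $E^\star$, and then lift to $\R^{d+1}$ to fix the center. The relaxation replaces the rest, namely the dual program and its optimality conditions, the Brascamp--Lieb inequality, and the random deletion process with its two concentration bounds. In exchange we use generic convex minimization as a second black box. The two arguments are related: in our language, their volume lemma is a tangent inequality for the log-volume at $x=0$, with slope given by the dual weights. Minimizing the function directly avoids having to identify its tangents.

\paragraph{Means of ellipsoids.}
The interpolation in Lemma~\ref{lem:convex} is classical. In statistics it appears as the geodesic convexity of $Q\mapsto\log(z^\top Qz)$, which is used to study scatter estimators with logarithmic losses~\cite{AMR05,Wie12,DT16}. Grundbacher and Kobos~\cite{GK26} use mean ellipsoids to interpolate between containments in convex geometry. Exponential scalings of individual points also occur in Barthe's convex program~\cite{Bar98}, which Hardt and Moitra~\cite{HM13} applied to robust subspace recovery. What we add is the relaxation, and the observation that it yields Theorem~\ref{thm:main}.

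\paragraph{Relaxations and rounding.}
Gotoh and Takeda~\cite{GT06} give a convex surrogate for Rousseeuw's estimator, based on conditional value-at-risk, in which the slack enters linearly. Mahpud, Omer and Sheffet~\cite{MOS26} compute ellipsoids that may miss a fraction of the points, and count the missed points by averaging logarithmic scores. Their benchmark for volume is the MVEE of \emph{all} the points. Our remaining steps are standard. Thresholding a fractional solution is the filtering method of Lin and Vitter~\cite{LV92}. Deleting far-apart pairs is the matching argument for vertex cover. The lift goes back to Titterington~\cite{Tit75}; see also~\cite{Tod16}.

\section{Algorithm and Analysis}\label{sec:algorithm}

Fix $E^\star$ as in Theorem~\ref{thm:main}, and put
\[
k=\lfloor\alpha n\rfloor,\qquad \rho=3\beta,\qquad D=d+1.
\]
Points of $A$ are \emph{inliers} if they lie in $E^\star$ and \emph{outliers} otherwise, so there are at most $k$ outliers. If $3\alpha\ge\gamma$, the coverage bound is vacuous and we return a single point. So assume $3\alpha<\gamma$. In particular $n>3k$.

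\subsection{Trimming and Lifting}

Starting from $A$, delete a farthest pair of remaining points, and do this $k$ times. Let $A'=\{a_1,\dots,a_m\}$ be what is left, where $m=n-2k>k$.

\begin{lemma}[Trimming]\label{lem:trim}
Every $a\in A'$ can be written as $a=b+\beta(u-v)$ with $b,u,v\in E^\star$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diameter of $E^\star$. Any pair of points at distance more than $\Delta$ contains an outlier. If $A'$ had such a pair, then the $k$ deleted pairs would be such pairs too, and there would be $k+1$ outliers. So $A'$ has diameter at most $\Delta$. Since $m>k$, it contains an inlier $b$. The vector $(a-b)/\beta$ has length at most $\Delta/\beta$, and $E^\star$ contains a ball of diameter $\Delta/\beta$. Hence this vector equals $u-v$ for some $u,v\in E^\star$.
\end{proof}

For $a\in\R^d$ write $\wt a=(a,1)\in\R^D$. A \emph{centered} ellipsoid is a full-dimensional ellipsoid in $\R^D$ with center at the origin. By compactness, a compact set that spans $\R^D$ has a smallest centered ellipsoid around it.

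\begin{lemma}[Lifting]\label{lem:lift}
Volume on $\R^D$ can be rescaled by a constant so that every full-dimensional ellipsoid $E\subset\R^d$ satisfies
\[
\vol(E)=\min\big\{\vol(K): K\text{ is a centered ellipsoid containing }E\times\{1\}\big\}.
\]
\end{lemma}

\begin{proof}
Choose the constant so that the identity holds for the unit ball. Any other $E$ is the image of the unit ball under an invertible affine map $z\mapsto Tz+c$. This extends to the linear map $(z,s)\mapsto(Tz+sc,s)$ of $\R^D$, which permutes the centered ellipsoids and has determinant $\det T$. So both sides are multiplied by $|\det T|$.
\end{proof}

We use this rescaled volume on $\R^D$ from now on. The algorithm does not need the constant.

\subsection{The Convex Relaxation}

If $k=0$, or if $A'$ lies in a hyperplane, then the MVEE of $A'$ has volume at most $\vol(E^\star)$ and misses at most $2k$ points. In these easy cases we only need to compute it, by Step~3 of Figure~\ref{fig:alg} with $S=A'$. So assume that $k\ge1$ and that $\wt a_1,\dots,\wt a_m$ span $\R^D$. For $x\in\R^m$, define
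\[
V(x)=\min\big\{\vol(K): K\text{ is a centered ellipsoid with }\norm{\wt a_i}_K\le\rho^{x_i}\text{ for all }i\in[m]\big\}.
\]
This is the volume of the centered MVEE of the points $\rho^{-x_i}\wt a_i$. Our relaxation is
\[
\text{minimize } V(x)\quad\text{over}\quad P=\Big\{x\in[0,1]^m:\ \sum_{i}x_i\le k\Big\}.
\]

\begin{lemma}[Convexity]\label{lem:convex}
The function $\log V$ is convex on $\R^m$.
\end{lemma}

\begin{proof}
Let $K_0$ and $K_1$ attain $V(x)$ and $V(y)$, and let $\theta\in(0,1)$. Two positive definite quadratic forms can be diagonalized simultaneously. So in suitable linear coordinates, $\norm z_{K_0}^2=\sum_j z_j^2$ and $\norm z_{K_1}^2=\sum_j\lambda_jz_j^2$ with all $\lambda_j>0$. Define $K_\theta$ by $\norm z_{K_\theta}^2=\sum_j\lambda_j^\theta z_j^2$. H\"older's inequality gives
\[
\norm z_{K_\theta}^2=\sum_j (z_j^2)^{1-\theta}(\lambda_jz_j^2)^\theta\le\norm z_{K_0}^{2(1-\theta)}\,\norm z_{K_1}^{2\theta}.
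\]
In particular $\norm{\wt a_i}_{K_\theta}\le\rho^{(1-\theta)x_i+\theta y_i}$ for all $i$. Therefore
\[
V\big((1-\theta)x+\theta y\big)\le\vol(K_\theta)=\vol(K_0)\prod_j\lambda_j^{-\theta/2}=V(x)^{1-\theta}\,V(y)^\theta.\qedhere
\]
\end{proof}

\subsection{Volume Approximation}

\begin{lemma}[Relaxation]\label{lem:relax}
The indicator vector $x^\star\in P$ of the outliers in $A'$ satisfies $V(x^\star)\le\vol(E^\star)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lift} gives a centered ellipsoid $K\supseteq E^\star\times\{1\}$ with $\vol(K)=\vol(E^\star)$. An inlier $a$ has $\norm{\wt a}_K\le1=\rho^0$. For an outlier $a\in A'$, Lemma~\ref{lem:trim} gives $\wt a=\wt b+\beta(\wt u-\wt v)$ with $\wt b,\wt u,\wt v\in K$. So $\norm{\wt a}_K\le1+2\beta\le\rho^1$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
For $x\in P$, let $S=\{a_i: x_i\le\gamma\}$. Then $|S|\ge(1-3\alpha/\gamma)n$, and $S$ lies in an ellipsoid of volume at most $\rho^{\gamma D}V(x)$.
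\end{lemma}

\begin{proof}
At most $k/\gamma$ coordinates of $x$ exceed $\gamma$, so $|S|\ge n-2k-k/\gamma\ge(1-3\alpha/\gamma)n>0$. Let $K$ attain $V(x)$. Then $\rho^\gamma K$ contains $S\times\{1\}$, so its slice $E=\{z\in\R^d:(z,1)\in\rho^\gamma K\}$ contains $S$. This slice is either a single point or a full-dimensional ellipsoid. In the second case, Lemma~\ref{lem:lift} gives $\vol(E)\le\vol(\rho^\gamma K)=\rho^{\gamma D}V(x)$.
\end{proof}

\subsection{Algorithmic Guarantee}

The algorithm is shown in Figure~\ref{fig:alg}. It is implemented with two standard tools.

\begin{figure}[ht]
\begin{tcolorbox}
\begin{center}\textbf{Confidence Ellipsoid by Threshold Rounding}\end{center}
\textbf{Input:} a multiset $A$ of $n$ points in $\R^d$, and parameters $\alpha,\gamma\in(0,1)$, $\beta\ge1$.\\
\textbf{Output:} an ellipsoid $\wh E\subset\R^d$.
\begin{enumerate}
\item Delete a farthest pair of points $k$ times, leaving $a_1,\dots,a_m$.
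\item Find $\wh x\in P$ that minimizes $V$ over $P$ up to a factor $\rho^{\gamma D/2}$.
\item Let $S=\{a_i:\wh x_i\le\gamma\}$. Return an ellipsoid $\wh E\supseteq S$ whose volume is minimum up to a factor $\rho^{\gamma D/2}$.
\end{enumerate}
\end{tcolorbox}
\caption{The algorithm for Theorem~\ref{thm:main}, with $k=\lfloor\alpha n\rfloor$, $\rho=3\beta$ and $D=d+1$.}
\label{fig:alg}
\end{figure}

\begin{fact}[MVEE; see~\cite{GLS88,Tod16}]\label{fact:mvee}
Given finitely many rational points and $\delta\in(0,1)$, one can deterministically compute an enclosing ellipsoid whose volume is at most $1+\delta$ times the minimum, in time polynomial in the input length and $\log(1/\delta)$. The same holds for centered ellipsoids. (If the minimum is zero, linear algebra gives a flat enclosing ellipsoid.)
\end{fact}

\begin{fact}[Convex minimization; {\cite[Section~4.3]{GLS88}}]\label{fact:gls}
Let $P\subseteq[0,1]^m$ be a full-dimensional polytope given by rational inequalities. Let $f:P\to\R$ be convex and $1$-Lipschitz in the $\ell_\infty$ norm, and suppose that an oracle evaluates $f$ at rational points to any requested accuracy. Then a deterministic oracle-polynomial time algorithm finds $\wh x\in P$ with $f(\wh x)\le\min_Pf+\varepsilon$. The number of oracle calls is polynomial in the description length of $P$ and in $\log(1/\varepsilon)$.\footnote{The version in~\cite{GLS88} returns a nearly feasible point. Since $f$ is Lipschitz, one can move to a nearest point of $P$.}
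\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:round}, applied to $\wh x$, gives the coverage bound. With the losses in Steps~2 and~3, it also gives
\begin{equation}\label{eq:key}
\vol(\wh E)\le\rho^{\gamma D/2}\cdot\rho^{\gamma D}\,V(\wh x)\le\rho^{2\gamma D}\min_{x\in P}V(x).
\end{equation}
By Lemma~\ref{lem:relax}, the minimum is at most $\vol(E^\star)$. This proves the volume bound.

For the running time, Step~1 is elementary and Step~3 is one use of Fact~\ref{fact:mvee}. Step~2 asks us to minimize $f=\frac1D\log_\rho V$ over $P$ up to additive error $\gamma/2$. This function is convex by Lemma~\ref{lem:convex}. If $K$ is feasible for $V(y)$ and $s=\norm{x-y}_\infty$, then $\rho^sK$ is feasible for $V(x)$. So $f(x)\le f(y)+s$, and $f$ is $1$-Lipschitz. We evaluate $f(x)$ by applying Fact~\ref{fact:mvee} to the points $\rho^{-x_i}\wt a_i$; the Lipschitz bound lets us round the scalars $\rho^{-x_i}$ to rationals first. Finally, $k\ge1$ implies that $P$ is full-dimensional and that $\gamma>3\alpha\ge3/n$. So Fact~\ref{fact:gls} carries out Step~2 in polynomial time, with $\poly(n)$ evaluations of $f$.
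\end{proof}

\appendix

\section{Algorithm Details: Unknown Condition Number}\label{app:details}

This appendix is not needed for Theorem~\ref{thm:main}. If $\beta$ is not given, we try powers of two. Convexity shows that polynomially many guesses suffice, however large $\beta$ is.

\begin{proposition}
Given only $A$, $\alpha$ and $\gamma$, a deterministic polynomial time algorithm finds an ellipsoid that contains at least $(1-9\alpha/\gamma)n$ points of $A$ and satisfies the volume bound of Theorem~\ref{thm:main} for all $\beta\ge1$ simultaneously.
\end{proposition}

\begin{proof}
We use the algorithm of Theorem~\ref{thm:main} with $\gamma/3$ in place of $\gamma$. Its easy cases ($9\alpha\ge\gamma$, or $k=0$, or $A'$ in a hyperplane) do not depend on $\beta$, and one run with the guess $1$ handles them. Outside these cases, $\gamma>9/n$.

Scale $A$ to have integer coordinates. Let $R\ge1$ bound the Euclidean norms of its points, and put $L=\lceil(3/\gamma)\log_2(2Rd)\rceil$, which is polynomial in the input length. Run the algorithm with the guesses $1,2,4,\dots,2^L$ for $\beta$, and return the smallest output. Lemma~\ref{lem:round} and inequality~\eqref{eq:key} hold whether or not the guess is correct. In particular, every run has the stated coverage.

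Fix $\beta$ and $E^\star$ as in Theorem~\ref{thm:main}. If $\beta\le2^L$, then some guess lies in $[\beta,2\beta]$. That run loses a factor of at most $(6\beta)^{2\gamma D/3}\le(3\beta)^{2\gamma D}$.

If $\beta>2^L$, consider the last run, in which $V$ is defined with $\rho=3\cdot2^L$. Write $3\beta=\rho^s$ with $s>1$. In this notation, Lemma~\ref{lem:relax} and inequality~\eqref{eq:key} say that
\[
V(sx^\star)\le\vol(E^\star)
\qquad\text{and}\qquad
\vol(\wh E)\le\rho^{2\gamma D/3}\min\{V(0),V(x^\star)\}.
\]
If $V(0)\le(3\beta)^{\gamma D}\vol(E^\star)$, the second inequality gives the volume bound. Otherwise the first gives $V(sx^\star)\le\rho^{-s\gamma D}V(0)$, and then by Lemma~\ref{lem:convex},
\[
V(x^\star)\le V(0)^{1-1/s}\,V(sx^\star)^{1/s}\le\rho^{-\gamma D}\,V(0).
\]
Lemma~\ref{lem:lift}, applied to the ball of radius $R$, shows that $V(0)\le(2R)^d$. Our choice of $L$ gives $\rho^{\gamma/3}>2Rd$. Hence
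\[
\vol(\wh E)\le\rho^{-\gamma D/3}(2R)^d<d^{-d}\le1/d!.
\]
A full-dimensional simplex with integer vertices has volume at least $1/d!$, so the set $S\subseteq\wh E$ lies in a hyperplane. Step~3 then returns an ellipsoid of volume zero, which satisfies the bound.
\end{proof}

\end{document}
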